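# The universal multiplicative genus for string manifolds and higher O⟨n⟩-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, rationally, the universal genus multiplicative in fibre bundles of string manifolds with compact connected structure group is the product of the Ochanine elliptic genus and the Witten genus. This answers a question of McTague. All relations come from bundles with the single fibre $S^2\times\mathbf{CaP}^2$, while Cayley plane bundles do not suffice. We also prove that, for every $n\ge 8$, every complex-valued multiplicative genus of $O\langle n\rangle$-manifolds is a specialization of one of these two genera.

## 1. Introduction

An $O\langle n\rangle$-manifold is a closed manifold with a lift of its stable tangent bundle to the $(n-1)$-connected cover $BO\langle n\rangle$. The cases $n=2,4,8,9$ are oriented, spin, string and fivebrane manifolds. The rational bordism class of such a manifold depends only on the underlying oriented manifold.

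An *$O\langle n\rangle$-bundle* will mean a smooth fibre bundle $F\to E\to B$ with compact connected structure group in which $F,E,B$ are compatibly oriented $O\langle n\rangle$-manifolds. The differences $[E]-[F][B]$ span an ideal
$$J_n\subset MO\langle n\rangle_*\otimes\mathbb Q .$$
The quotient map by $J_n$ is the *universal multiplicative genus*. We write $\phi_{ell}$ for the Ochanine genus, $\phi_W$ for the Witten genus, and $\mathbf{CaP}^2=F_4/\mathrm{Spin}(9)$ for the Cayley plane.

### Previous results

For $n=2$ the universal multiplicative genus is the signature (Chern–Hirzebruch–Serre [CHS], Borel–Hirzebruch [BH]). For $n=4$ it is $\phi_{ell}$ (Ochanine [O], Bott–Taubes [BT]). For a complex analogue, see Chernykh [Ch].

McTague [M1] asked for the answer when $n=8$. As a first approximation he proved that, in rational *oriented* or *spin* bordism, the differences $[E]-[\mathbf{CaP}^2][B]$ for Cayley plane bundles span the kernel of $\phi_{ell}\times\phi_W$. He noted that a string version of this theorem would answer his question.

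In string bordism, the kernel of $\phi_W$ alone is spanned by total spaces of Cayley plane bundles. This is due to Jung and Dessai rationally [D], and to McTague away from 6 [M2]. The bases of those bundles need not be string, so these theorems do not determine $J_8$. Li [Li] recently constructed a smooth Cayley plane bundle over $S^8$ with nonzero Witten genus, so the condition on the structure group is necessary. To my knowledge, the multiplicative genera had not been determined for any $n\ge8$.

### New results

**Theorem A.**

1. $J_8$ is the kernel of
$$\phi_{ell}\times\phi_W:\ MString_*\otimes\mathbb Q\longrightarrow\mathbb Q[\delta,\epsilon]\times\mathbb Q[G_4,G_6].$$
2. $J_8$ is spanned by total spaces of string bundles with fibre $S^2\times\mathbf{CaP}^2$ and structure group a torus.
3. The quotient by $J_8$ is the ring of pairs $(\alpha,\beta)$ with $\alpha\equiv\rho(\beta)\pmod{\epsilon^2}$, where $\rho:\mathbb Q[G_4,G_6]\to\mathbb Q[\delta,\epsilon]$ is the ring map
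$$\rho(G_4)=\tfrac4{15}\delta^2-\tfrac65\epsilon,\qquad \rho(G_6)=\tfrac{64}{63}\delta^3+\tfrac{48}7\delta\epsilon .$$
4. String bundles with fibre $\mathbf{CaP}^2$ and structure group $F_4$ do not suffice. In dimension 36, $J_8$ has rank 3, while their relations span a subspace of rank at most 1.

Part 1 answers McTague's question. Part 4 shows that the literal string version of his theorem is false, and part 2 replaces it.

**Theorem B.** Let $n\ge8$, and let $\varphi:MO\langle n\rangle_*\otimes\mathbb Q\to\mathbb C$ be a ring homomorphism. The following are equivalent.

1. $\varphi$ is multiplicative in all $O\langle n\rangle$-bundles.
2. $\varphi(E)=0$ for every $O\langle n\rangle$-bundle $E\to S^2$ whose structure group is a circle acting semifreely on the fibre.
3. $\varphi$ is obtained from $\phi_{ell}$ by assigning complex values to $\delta,\epsilon$, or from $\phi_W$ by assigning complex values to $G_4,G_6$.

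Consequently $\sqrt{J_n}=\ker(\phi_{ell}\times\phi_W)$ for every $n\ge8$.

Thus no new complex-valued multiplicative genus appears above the string level. Both theorems are rational statements. For $n>8$, I do not determine whether $J_n$ equals its radical.

## 2. Preliminaries

### Notation

For a real bundle $V$ with total Pontryagin class $\prod(1+z_i^2)$, put
$$s_j(V)=\sum_i z_i^{2j},\qquad \hat U(V)=\exp\sum_{j\ge1}a_js_j(V).$$
By Thom's theorem, $[M]\mapsto\int_M\hat U(TM)$ identifies $MSO_*\otimes\mathbb Q$ with $\Omega=\mathbb Q[a_1,a_2,\dots]$, where $\deg a_j=4j$.

Fix $n\ge 8$ and put $k=\lfloor (n-1)/4\rfloor$. Since $H^*(BO\langle n\rangle;\mathbb Q)=H^*(BSO;\mathbb Q)/(s_1,\dots,s_k)$, the ring $MO\langle n\rangle_*\otimes\mathbb Q$ is identified with
$$S=\mathbb Q[a_{k+1},a_{k+2},\dots]\subset\Omega .$$
Let $U$ be $\hat U$ with $a_1,\dots,a_k$ set to zero, and put
$$f(z)=z\exp\Big(-\sum_{j>k}a_jz^{2j}\Big),\qquad g(z)=1/f(z).$$

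The Ochanine genus sends $z\exp(-\sum_{j\ge1}a_jz^{2j})$ to the odd solution $y=z+\cdots$ of $y'^2=1-2\delta y^2+\epsilon y^4$. Expanding this solution gives
$$\phi_{ell}(a_1)=\delta/3,\qquad\phi_{ell}(12a_2)=\rho(G_4),\qquad\phi_{ell}(360a_3)=\rho(G_6).\tag{1}$$
We use the known value $\phi_{ell}(\mathbf{CaP}^2)=\epsilon^2$; see [M1].

The Witten genus is given by $\phi_W(a_j)=2G_{2j}/(2j)!$, with the Eisenstein series normalized as in [M1]. It sends $z\exp(-\sum_{j\ge2}a_jz^{2j})$ to the Weierstrass function $\sigma(z)$ with $g_2=20G_4$ and $g_3=\frac73G_6$.

Let a torus $T$ act on a closed oriented manifold $F$. Let $\tau_F$ be the vertical tangent bundle of the Borel construction $F_T\to BT$. Write $\hat\Phi_F$ and $\Phi_F$ for the fibre integrals of $\hat U(\tau_F)$ and $U(\tau_F)$. These are power series on the Lie algebra of $T$, with coefficients in $\Omega$ and $S$ respectively. We compute them by the localization formula. An isolated fixed point with oriented weights $w_i$ contributes $\prod g(w_i)$ to $\Phi_F$.

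### The two genera are multiplicative

We use two published theorems. In both, $F$ is a closed connected spin manifold.

* **Rigidity** [BT]. For any torus action on $F$, the series $\phi_{ell}(\hat\Phi_F)$ is constant.
* **Vanishing** (Liu [L]; see [W, §2] for the version modulo torsion). If a circle acts nontrivially on $F$ and the rational class $p_1(\tau_F)$ is pulled back from $BS^1$, then $\phi_W(\hat\Phi_F)=0$.

**Proposition 2.1.** $J_n\subset\ker(\phi_{ell}\times\phi_W)$.

*Proof.* Consider an $O\langle n\rangle$-bundle with principal bundle $P$. We may assume $F$ and $B$ are connected. It suffices to show that, under either genus, the fibre integral of $\hat U$ of the vertical tangent bundle has no terms of positive cohomological degree.

Let $T$ be a maximal torus of the structure group. We may pull back to $B'=P/T$, since this is injective on rational cohomology. Rigidity then settles the case of $\phi_{ell}$.

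For $\phi_W$, consider the characters of $T$ whose associated line bundles on $B'$ are torsion. Their common kernel is a subtorus $T_0$. Replace $B'$ by a finite connected cover on which these line bundles are trivial. The structure group then reduces to $T_0$, and $H^2(BT_0;\mathbb Q)\to H^2(B';\mathbb Q)$ is injective.

We compare the rational Serre spectral sequences of $F_{T_0}\to BT_0$ and its pullback $E'\to B'$, adapting [W, Lemma 3.1]. In both,
$$E_\infty^{2,2}\subset\big(H^2(\text{base})\otimes H^2(F)\big)/d_2H^3(F).$$
Hence the comparison map is injective on $E_\infty^{2,2}$. The class $p_1(\tau_F)$ vanishes on $F$. It also vanishes on $E'$, because $p_1(E)=0=p_1(B)$. So its components in $E_\infty^{0,4}$ and $E_\infty^{2,2}$ vanish. Since $BT_0$ has no odd cohomology, $p_1(\tau_F)$ comes from $BT_0$.

If $T_0$ acts trivially, its series $\hat\Phi_F$ is constant. Otherwise the directions of circles acting nontrivially are Zariski dense in its Lie algebra, and the vanishing theorem gives $\phi_W(\hat\Phi_F)=0$. ∎

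### Producing relations

**Lemma 2.2.** Let $W$ be a complex representation of $T$ with weights $w_i$, viewed as a bundle on $BT$. Let $\mu$ be a linear functional on $H^{2m}(BT;\mathbb Q)$. In each case below, a positive multiple of $\mu$ has the form $\int_Bc^*$, where $B$ is a closed stably framed manifold and $c:B\to BT$ has the stated property.

* (a) If $\mu$ kills the ideal $I_W=(\sum_i w_i^{2j}:1\le j\le k)$, we can arrange that $c^*W$ has an $O\langle n\rangle$-structure.
* (b) If $\mu$ kills the ideal $(\sum_i w_i^{j}:1\le j\le 2k)$, we can arrange that $c^*W-\operatorname{rank}W=2\xi$ in $K(B)$, where $\xi$ lifts to $BU\langle 4k+2\rangle$.

*Proof.* In case (a), let $Y\to BT$ be the homotopy pullback of $BO\langle n\rangle\to BSO$ along $W$. In case (b), pull back twice the standard map $BU\langle4k+2\rangle\to BU$.

Rationally, $Y\to BT$ is the principal fibration killing the listed power sums. Its cohomology is therefore computed by their Koszul complex. So the kernel of $H^*(BT;\mathbb Q)\to H^*(Y;\mathbb Q)$ is the stated ideal, and $\mu$ comes from $H_{2m}(Y;\mathbb Q)$. By Serre's theorem, this group is the rational framed bordism group of $Y$. ∎

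Say that a $T$-manifold $F$ has *type $W$* if $\tau_F-W$ admits an $O\langle n\rangle$-structure over $F_T$.

**Lemma 2.3.** Let $F$ have type $W$, let $m>0$, and let $\mu$ be a functional on $H^{2m}(BT;\mathbb Q)$ killing $I_W$. Then $\mu(\Phi_F)$ is a rational multiple of $[E]$ for an $O\langle n\rangle$-bundle $F\to E\to B$ with structure group $T$.

*Proof.* Take $B$ from Lemma 2.2(a) and put $E=c^*F_T$. Stably, $TE$ is the sum of the pullbacks of $\tau_F-W$ and $c^*W$. So $E$ is an $O\langle n\rangle$-manifold, and so are $F$ and $B$. Since $B$ is framed, $[E]=\int_Bc^*\Phi_F$. ∎

## 3. Proof of Theorem A

In this section $n=8$, so $k=1$ and $\Omega=S[a_1]$. Let $J'\subset S$ be the span of the total spaces in Theorem A(2). It is an ideal, since a bundle can be multiplied by any string manifold. It lies in $J_8$, since $[S^2\times\mathbf{CaP}^2]=0$. Put $R=S/J'$.

### The equivariant genus of the Cayley plane

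The weights of $F_4/\mathrm{Spin}(9)$ at the base point are $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ [BH]. Use the coordinates
$$e_1=x_1+x_2,\quad e_2=x_1-x_2,\quad e_3=x_3+x_4,\quad e_4=x_3-x_4.$$
The short roots of $F_4$ become the forms $\pm x_i\pm x_j$. The weights at the base point are those with $i\in\{1,2\}$ and $j\in\{3,4\}$. The other two fixed points of the maximal torus $T$ are obtained by the Weyl reflections $x_2\leftrightarrow x_3$ and $x_2\leftrightarrow x_4$.

Put $[ij]=f(x_i+x_j)f(x_i-x_j)=-[ji]$. Localization gives
$$\Phi(x_1,x_2,x_3,x_4):=\Phi_{\mathbf{CaP}^2}=\frac{[12][34]-[13][24]+[14][23]}{\prod_{i<j}[ij]} .\tag2$$
The numerator is a Pfaffian. At each fixed point the sum of the squares of the eight weights is $q(x)=4\sum x_i^2$. Hence $\hat\Phi_{\mathbf{CaP}^2}=e^{a_1q}\Phi$.

The first key step is that $\Phi$ becomes invariant under the whole orthogonal group of $q$ after reduction modulo $J'$.

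**Lemma 3.1.** Over $R$, the series $\Phi$ is a power series in $q$.

*Proof.* Let $v:U(1)\to T$ be a nontrivial cocharacter and let $N\ge1$. Form
$$F=SU(2)\times_{U(1)}\mathbf{CaP}^2,$$
where $U(1)\subset SU(2)$ is the diagonal subgroup and $z\in U(1)$ acts on $\mathbf{CaP}^2$ by $v(z)^N$. Since $F_4$ is simply connected, $F$ is diffeomorphic to $S^2\times\mathbf{CaP}^2$.

Let $T'\subset T$ be the subtorus with Lie algebra $v^\perp$, the orthogonal complement with respect to $q$. Let $T'$ act on the Cayley plane factor, and let $U(1)$ act by left multiplication on $SU(2)$. This defines an action of $\tilde T=T'\times U(1)$ on $F$.

An element $(y,s)$ of the Lie algebra of $\tilde T$ acts on the fibres over the two poles of $S^2$ by $y\pm Nsv$. It acts on the tangent planes at the poles with weights $\pm2s$. Therefore
$$f(2s)\,\Phi_F(y,s)=\pm\big(\Phi(y+Nsv)-\Phi(y-Nsv)\big).\tag3$$
At all six fixed points, the sum of the squares of the weights is the same form,
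$$q_N=q(y)+(N^2q(v)+4)s^2 .$$

Let $W$ be the tangent representation at one fixed point. We check that $F$ has type $W$. The integral cohomology of $F$ is free and concentrated in even degrees. So $H^*(F_{\tilde T};\mathbb Z)$ is torsion free and injects into the equivariant cohomology of the fixed set. Hence $p_1(\tau_F-W)=0$. The class $w_2(\tau_F-W)$ vanishes on $F$ and on the section given by the chosen fixed point, so it is zero. Torsion freeness now gives $\frac{p_1}2(\tau_F-W)=0$, as required.

Here $I_W=(q_N)$, and the constant term of $\Phi_F$ is $[F]=0$. By Lemma 2.3, $\Phi_F$ is divisible by $q_N$ over $R$. Putting $t=Ns$ in (3), we find that $\Phi(y+tv)-\Phi(y-tv)$ is divisible over $R$ by
$$q(y)+\big(q(v)+4/N^2\big)t^2\qquad\text{for every }N\ge1 .$$

Apply any linear functional $R\to\mathbb Q$ and take a homogeneous component. The result is a polynomial divisible by infinitely many pairwise nonproportional irreducible quadrics, so it is zero.

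Thus, after any such functional, each homogeneous component of $\Phi$ is invariant under all rational reflections of $q$. By continuity it is invariant under all real reflections, hence under $O(q)$. It is therefore a multiple of a power of $q$. ∎

By Lemma 3.1 there is a unique $S$-linear map
$$\gamma:\Omega=S[a_1]\to R\qquad\text{such that}\qquad\Phi=\gamma(e^{-a_1q})\ \text{ over }R,\tag4$$
where $\gamma$ is applied to coefficients. Its image is the ideal of $R$ generated by the coefficients of $\Phi$.

Both genera descend to $R$ by Proposition 2.1. Rigidity gives $\phi_{ell}(\Phi)=\epsilon^2\phi_{ell}(e^{-a_1q})$. Comparing with (4), we obtain
$$\phi_{ell}\circ\gamma=\epsilon^2\,\phi_{ell}.\tag5$$

The next lemma is a form of the Jung–Dessai theorem. We include a short proof.

**Lemma 3.2.** The image of $\gamma$ is the kernel of $\phi_W:R\to\mathbb Q[G_4,G_6]$.

*Proof.* Let $\mathfrak c\subset S$ be the ideal generated by the coefficients of $\Phi$. For $f=\sigma$ we have
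$$[ij]=\sigma(x_i)^2\sigma(x_j)^2\big(\wp(x_j)-\wp(x_i)\big),$$
so the numerator of (2) vanishes. (The link with this sigma-function identity is due to Jung; see [M2].) Hence $\phi_W(\mathfrak c)=0$.

For $m\ge4$, evaluate the component of $\Phi$ of degree $2m-8$ at $x=(3,2,1,0)$. By (2), the result is congruent modulo decomposables to
$$-\frac{5(25^m+3)-32(16^m+3\cdot4^m)+27(3\cdot9^m+1)}{4320}\;a_m .$$
The coefficient is $-84$ for $m=4$. It is negative for $m\ge5$, since then $5\cdot25^m>32\cdot16^m$ and $81\cdot9^m>96\cdot4^m$.

So $S/\mathfrak c$ is generated by $a_2$ and $a_3$. Their Witten genera are algebraically independent, and therefore $\mathfrak c=\ker\phi_W$. ∎

The second key step is a Pfaffian identity that relates $\mathbf{CaP}^2$ to $\mathbf{HP}^3$.

**Lemma 3.3.** The kernel of $\gamma$ is the kernel of $\phi_{ell}:\Omega\to\mathbb Q[\delta,\epsilon]$.

*Proof.* Introduce a fifth variable $x_0$. Write $P_{abcd}=[ab][cd]-[ac][bd]+[ad][bc]$. Then
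$$[01]P_{0234}-[02]P_{0134}+[03]P_{0124}-[04]P_{0123}=0,$$
because the twelve terms cancel in pairs. Divide by $\prod_{0\le i<j\le4}[ij]$ and use (2):
$$\sum_{j=1}^4\frac{\Phi(x_0,x_1,\dots,\widehat{x_j},\dots,x_4)}{\prod_{1\le i\le4,\ i\ne j}[ji]}=0.\tag6$$

Put $|x|^2=x_1^2+\dots+x_4^2$. The maximal torus of $Sp(4)$ acts on $\mathbf{HP}^3$ with weights $x_j\pm x_i$, $i\ne j$, at the $j$th fixed point. Thus
$$\Psi:=\hat\Phi_{\mathbf{HP}^3}=\sum_{j=1}^4\frac{e^{a_1(2|x|^2+4x_j^2)}}{\prod_{1\le i\le4,\ i\ne j}[ji]} .$$

Up to units, all these denominators divide $\prod_{1\le i<j\le 4}(x_i^2-x_j^2)$, which is not a zero divisor over $R$. We may therefore reduce (6) modulo $J'$. By (4), its $j$th numerator becomes $\gamma\big(e^{-4a_1(x_0^2+|x|^2-x_j^2)}\big)$. So (6) becomes
$$\gamma\big(e^{-4a_1x_0^2}\,e^{-6a_1|x|^2}\,\Psi\big)=0 .$$

Comparing powers of $x_0$ shows that $\gamma(a_1^mb)=0$ for every $m\ge0$ and every coefficient $b$ of $e^{-6a_1|x|^2}\Psi$. The map $\gamma$ is $S$-linear and the exponential is a unit. Hence $\gamma$ kills the ideal $\mathfrak p\subset\Omega$ generated by the coefficients of $\Psi$. Together with (5), this gives
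$$\mathfrak p\subset\ker\gamma\subset\ker\phi_{ell}.$$

For $m\ge3$, the coefficient of the monomial $a_m$ in $\Psi$ is the divided difference $\sum_jP(x_j^2)/\prod_{i\ne j}(x_j^2-x_i^2)$, where
$$P(z^2)=\sum_{i=1}^4\big((z+x_i)^{2m}+(z-x_i)^{2m}\big)-(2z)^{2m}.$$
At $x=(1,0,0,0)$ this divided difference equals
$$P(1)-P(0)-P'(0)-\tfrac12P''(0)=4-2\binom{2m}2-2\binom{2m}4\ne0 .$$
So $\Omega/\mathfrak p$ is generated by $a_1$ and $a_2$. Their elliptic genera are algebraically independent by (1). Hence $\mathfrak p=\ker\phi_{ell}$. ∎

### Conclusion of the proof

*Parts 1 and 2.* Suppose $z\in R$ is killed by both genera. By Lemma 3.2, $z=\gamma(y)$ for some $y\in\Omega$. By (5), $\phi_{ell}(y)=0$. By Lemma 3.3, $z=0$. With Proposition 2.1, this gives
$$\ker(\phi_{ell}\times\phi_W)\subset J'\subset J_8\subset\ker(\phi_{ell}\times\phi_W).$$

*Part 3.* By Lemma 3.2, $R=\mathbb Q[a_2,a_3]\oplus\operatorname{im}\gamma$. By (1), the first summand maps onto the set of pairs $(\rho(\beta),\beta)$. By (5), the second maps onto $\epsilon^2\mathbb Q[\delta,\epsilon]\times0$.

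*Part 4.* With $t$ marking dimension 4, the Poincaré series of $R$ is
$$\frac1{(1-t^2)(1-t^3)}+\frac{t^4}{(1-t)(1-t^2)} .$$
Its coefficient of $t^9$ is $2+3=5$. There are 8 partitions of 9 with no part equal to 1, so $S_{36}$ has rank 8. Hence $J_8$ has rank 3 in dimension 36.

Now let $\mathbf{CaP}^2\to E\to B$ be a string bundle classified by $c:B\to BF_4$, with $\dim B=20$. The class $c^*q$ pulls back to the vertical $p_1$, which is zero. The fibre is 7-connected, so $c^*q=0$. The ring $H^*(BF_4;\mathbb Q)/(q)$ is polynomial on generators of degrees 12, 16 and 24. Moreover, $U(TB)$ has no component of degree 4. Thus in
$$[E]-[\mathbf{CaP}^2][B]=\int_BU(TB)\,c^*\big(\Phi-\Phi(0)\big)$$
only the generator of degree 12 contributes, and it is paired with $a_2s_2(TB)$. The result is a rational multiple of one fixed element of $S_{36}$. ∎

## 4. Semifree circle actions

Now let $n\ge8$ be arbitrary, and put $r=2k+1$. The Cayley plane is not an $O\langle n\rangle$-manifold for $n>8$. We instead build fibres from fixed point data, following the method of Conner–Floyd [CF]. Semifree actions were used for the spin case by Landweber–Stong [LS] and Ochanine [O].

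For $d\ge1$, let $M_d\subset S((u))$ be the $S$-module spanned by the series
$$\mu\Big(\prod_{i=1}^dg(u+y_i)\Big).$$
Here the product is expanded in powers of the $y_i$. The functional $\mu$ is defined on homogeneous polynomials in $y$ of some degree, and is required to kill the ideal $(\sum_iy_i^j:1\le j<r)$.

**Proposition 4.1.** If $\Theta\in M_d$ has no pole, then its coefficient of $u^1$ is a rational combination of total spaces of bundles as in Theorem B(2).

*Proof.* Give $u$ degree $-2$. The generators of $M_d$ are homogeneous, so we may assume that $\Theta$ is homogeneous. We may also replace it by a positive multiple.

Realize the functionals $\mu$ by Lemma 2.2(b), and their coefficients in $S$ by $O\langle n\rangle$-manifolds. Taking products and disjoint unions gives a closed $O\langle n\rangle$-manifold $Z$ and a sum of line bundles $N=N_1\oplus\dots\oplus N_d$ on $Z$ with
$$\Theta=\int_ZU(TZ)\prod_ig\big(u+c_1(N_i)\big).\tag7$$
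Moreover $N-d=2\xi$, where $\xi$ lifts to $BU\langle4k+2\rangle$.

Let $S^1$ act on the disc bundle $D(N)$ by scalar multiplication, and let $L$ be the standard character. On $D(N)_{S^1}\simeq Z\times BS^1$ we have
$$\tau_{D(N)}-dL=TZ+2\,\xi\otimes L .$$
Connective complex $K$-theory is multiplicative, so $\xi\otimes L$ lifts to $BU\langle4k+2\rangle$. Its underlying real bundle therefore lifts to $BO\langle4k+2\rangle$. The only obstruction to a further lift to $BO\langle4k+4\rangle$ is an additive class with coefficients in $\pi_{4k+2}BO$, which is $0$ or $\mathbb Z/2$. This obstruction vanishes for $2\,\xi\otimes L$. As $n\le4k+4$, we obtain an $O\langle n\rangle$-structure on $\tau_{D(N)}-dL$.

Restrict this structure to the boundary, where the action is free with quotient $P=\mathbb P(N)$. We get a closed manifold $P$, a line bundle $L=\mathcal O(1)$ on it, and an $O\langle n\rangle$-structure on $TP-dL$.

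By Pontryagin–Thom, the rational bordism group of such triples is $H_*(BO\langle n\rangle\times BS^1;\mathbb Q)$. So our triple is torsion exactly when $\int_Pc_1(L)^iU(TP-dL)=0$ for all $i\ge0$. Since $U(dL)$ is an invertible power series in $c_1(L)$, we may replace $TP-dL$ by $TP$ in this condition. The isomorphism $TP\oplus\mathbb C\cong TZ\oplus (N\otimes L)$ and the projective bundle formula give
$$\int_Pc_1(L)^i\,U(TP)=\operatorname{Res}_{u=0}\,u^i\,\Theta(u)\,du=0 .$$

After taking several copies of $Z$, the triple therefore bounds. Glue the circle bundle over a null-bordism to $D(N)$. The result is a closed semifree $S^1$-manifold $F$ of type $dL$, with fixed set $Z$ and normal bundle $N$. By localization and (7), $\Phi_F=\Theta$.

Finally, pull $F_{S^1}$ back along a map $S^2\to BS^1$ of degree 2. The pullback of $dL$ is stably trivial as a real bundle. We thus obtain an $O\langle n\rangle$-bundle $E\to S^2$, and $[E]$ is twice the coefficient of $u^1$ in $\Theta$. ∎

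We extend scalars from $\mathbb Q$ to $\mathbb C$ in $S$ and $M_d$, keeping the notation. Proposition 4.1 remains true with complex combinations, since having no pole is a $\mathbb Q$-linear condition. We record three properties.

* **(M1)** $g\in M_1$, and $M_dM_e\subset M_{d+e}$. The inclusion follows by taking products of functionals.
* **(M2)** For $m\ge r$, all coefficients in $t$ of $\prod_{\zeta^m=1}g(u+\zeta t)$ lie in $M_m$. Indeed, the first $m-1$ power sums of the $m$th roots of unity vanish.
* **(M3)** If $d\ge2r+1$ and $p\ge d+r^2$, then $M_d$ contains a series with leading term $u^{-p}$.

To prove (M3), note that the coefficient of $t^{mi}$ in (M2) has leading term $\pm u^{-m-mi}$. Write $p-d=ri+(r+1)j$ with $i,j\ge0$. Multiply the corresponding coefficients for $m=r$ and $m=r+1$, and then multiply by $g^{d-2r-1}$.

From now on, let $\varphi:S\to\mathbb C$ satisfy condition (2) of Theorem B. Put $B_d=\varphi(M_d)\subset\mathbb C((u))$.

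**Lemma 4.2.** No nonzero element of any $B_e$ has positive order at $u=0$.

*Proof.* Suppose $0\ne b\in B_e$ has positive order. By (M3), $B_{2r+1}$ contains elements of every sufficiently negative order. Multiplying these by one high power of $b$, we find $d\ge 2r+1$ such that $B_d$ contains an element $\beta_i$ of each order $i\le1$.

Put $p=d+r^2$. For $-p<i<0$ and for $i=1$, choose $\Theta_i\in M_d$ with $\varphi(\Theta_i)=\beta_i$. We can arrange that each $\Theta_i$ has pole order less than $p$. Indeed, a leading term $cu^{-p'}$ with $p'\ge p$ has $\varphi(c)=0$, so (M3) lets us remove it without changing $\varphi(\Theta_i)$.

Let $A$ be the square matrix of polar coefficients of $\Theta_{-p+1},\dots,\Theta_{-1}$. The matrix $\varphi(A)$ is triangular with nonzero diagonal. By Cramer's rule there are $c_i\in S$ such that
$$\Theta=\det(A)\,\Theta_1-\sum_{-p<i<0}c_i\Theta_i$$
has no pole. The $c_i$ are $S$-linear combinations of the polar coefficients of $\Theta_1$, so $\varphi(c_i)=0$. Hence $\varphi(\Theta)=\varphi(\det A)\beta_1$ has a nonzero linear term. This contradicts Proposition 4.1 and the hypothesis on $\varphi$. ∎

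## 5. Proof of Theorem B

Proposition 2.1 gives (3)⇒(1). The implication (1)⇒(2) holds because $[S^2]=0$ rationally. We prove (2)⇒(3) by extracting an algebraic curve from Lemma 4.2, in the spirit of Burchnall–Chaundy theory.

Write $g$ now for the specialized series $\varphi(g)\in\mathbb C((u))$. Put
$$D=d/du,\qquad h_j=D^j\log g,\qquad A_d=g^{-d}B_d .$$
The series $h_j$ has a pole of order exactly $j$ at $0$, and $h_r$ is odd. Taylor's formula gives
$$\prod_{i=1}^dg(u+y_i)=g^d\exp\Big(\sum_{j\ge1}\frac{h_j}{j!}\sum_iy_i^j\Big).$$
So $A_d\subset\mathbb C[h_r,h_{r+1},\dots]$. By (M1), $1\in A_1$ and $A_dA_e\subset A_{d+e}$. By (M2), $h_j\in A_j$ for $j\ge r$, and
$$H:=\exp\Big(r\sum_{i\ge1}\frac{h_{ri}\,t^{ri}}{(ri)!}\Big)\quad\text{has all its coefficients in }A_r.\tag8$$
Lemma 4.2 says that
$$\operatorname{ord}_0x\le d\qquad\text{for }0\ne x\in A_d.\tag9$$

**Step 1: the curve.** The monomials $h_r^ah_{r+1}^b$ with $ra+(r+1)b\le d$ lie in $A_d$ and have order at least $-d$. By (9), they span a space of dimension at most $2d+1$. Their number grows quadratically in $d$. Hence $h_r$ and $h_{r+1}$ are algebraically dependent.

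So $K=\mathbb C(h_r,h_{r+1})$ is the function field of a smooth projective curve $\Gamma$. Differentiating the minimal polynomial of $h_{r+1}$ over $\mathbb C(h_r)$ shows that $DK\subset K$. Thus $K$ contains every $A_d$, and $D$ is a nonzero rational vector field on $\Gamma$.

The valuation $\operatorname{ord}_0$ defines a point $o\in\Gamma$ with uniformizer $h_r/h_{r+1}$. The derivative of this uniformizer has order zero. So $D$ is regular and nonzero at $o$.

**Step 2: a function $x\in A_d$ has at most $d$ poles outside $o$, counted with multiplicity.** Replacing $x$ by a power, we may assume $d\ge r+1$. Let $V\subset A_d$ be the span of $1,h_r,h_{r+1},x$. Let $\Delta$ be the smallest effective divisor bounding the poles of all elements of $V$.

Then $V$ is a base-point-free subsystem of $|\Delta|$. It maps $\Gamma$ birationally onto a projective curve of degree $\deg\Delta$. Let $V^N\subset A_{Nd}$ be the span of the $N$-fold products from $V$. The Hilbert polynomial of the image curve gives
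$$\dim V^N=N\deg\Delta+O(1).$$
By (9), the orders at $o$ of nonzero elements of $V^N$ lie between $-N\Delta(o)$ and $Nd$. So $\dim V^N\le N(\Delta(o)+d)+1$. Letting $N\to\infty$ gives $\deg\Delta-\Delta(o)\le d$, as claimed.

**Step 3: $D$ has no poles.** Suppose $D$ has a pole at a point $P$, necessarily different from $o$. There is a local coordinate $w$ at $P$ such that $D=d/ds$, where $s=w^e$ and $e\ge2$.

The function $h_r$ is not a power series in $s$, for otherwise $K\subset\mathbb C((s))$ would contain no uniformizer at $P$. So its expansion contains a term $w^a$ with $a<0$ or $e\nmid a$. No power of $D$ kills this term. For large $i$, the function $h_{r+i}\in A_{r+i}$ therefore has a pole at $P$ of order at least $ei-a>r+i$. This contradicts Step 2.

Thus $D$ is a nonzero holomorphic vector field, and $\Gamma$ has genus 0 or 1. The complement of the zeros of $D$ is $\mathbb C/\Lambda$ for a discrete subgroup $\Lambda$ of rank 0, 1 or 2, with $o=0$ and $D=d/du$. By Taylor's formula, the series in $K$ are the Laurent expansions at $0$ of the corresponding meromorphic functions.

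**Step 4: $h_r$ is regular at each zero $P$ of $D$.** For a nonzero series $X\in K[[t]]$ whose coefficients have bounded pole order at $P$, let $v(X)$ be the least order at $P$ of a coefficient. Then $v(XY)=v(X)+v(Y)$, because $\mathbb C[[t]]$ is a domain.

The coefficients of $H$ have bounded pole order at $P$, by (8) and Step 2. So do those of $\partial_t\log H$, since $D$ does not increase pole orders at $P$. Hence
$$v(\partial_t\log H)=v(\partial_tH)-v(H)\ge0 .$$
A nonzero multiple of $h_r$ is a coefficient of $\partial_t\log H$, so $h_r$ is regular at $P$.

**Step 5: the remaining poles.** If $h_r$ had two distinct poles in $(\mathbb C/\Lambda)\setminus\{0\}$, then $h_{r+i}$ would have at least $2i+2$ poles there, counted with multiplicity. For large $i$ this contradicts Step 2. So there is at most one such pole $\omega$. Since $h_r$ is odd, $\omega$ has order two in $\mathbb C/\Lambda$.

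Suppose $\omega$ exists, and put $s=u-\omega$. We claim that $h_r-D^r\log s$ is regular at $\omega$.

By (8) and Step 2, $\tilde H=s^rH$ lies in $\mathbb C[[s,t]]$, and $\tilde H(s,0)=s^r$. Let $\nu\ge0$ be the multiplicity of the prime $s+t$ in $\tilde H$. Differentiating the logarithm of (8) gives the following identity in the fraction field of $\mathbb C[[s,t]]$:
$$\partial_s^r\log\tilde H=r\,\partial_s^r\log s-r\,h_r(\omega+s)+\sum_{\zeta^r=1}h_r(\omega+s+\zeta t).$$

Along $s+t=0$, the left side differs from $\nu\,\partial_s^r\log(s+t)$ by a regular function. On the right, only the term with $\zeta=1$ can be singular there. Hence $h_r-\nu D^r\log s$ is regular at $\omega$. Since $\omega$ is a pole, $\nu\ge1$.

The series $\tilde H$ is invariant under $t\mapsto\zeta t$, so it is divisible by $\prod_{\zeta^r=1}(s+\zeta t)^\nu$. Setting $t=0$ gives $r\nu\le r$. Thus $\nu=1$, which proves the claim.

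**Step 6: identification.** Let $\sigma$ and $\wp$ be the Weierstrass functions of $\Lambda$, degenerate if $\Lambda$ has rank less than 2. Define an odd series $g_0=u^{-1}+\cdots$ by
$$g_0=\begin{cases}1/\sigma(u)&\text{if there is no pole }\omega,\\[2pt] \sqrt{\wp(u)-\wp(\omega)}&\text{otherwise.}\end{cases}$$
The second case cannot occur in rank 0. In rank 1 it gives $g_0=c\coth(cu)$ for some $c\ne0$.

In each case $D^r\log g_0$ is a rational function on $\Gamma$. By Steps 4 and 5, it has the same poles and principal parts as $h_r$. Their difference is therefore constant. It is also odd, so it is zero.

Thus $\log(g/g_0)$ is a polynomial of degree at most $r-1=2k$. For every $j>k$, it follows that $\varphi(a_j)$ is the coefficient of $u^{2j}$ in $\log(ug_0)$.

In the first case, this says that $\varphi$ is a specialization of $\phi_W$. In the second case $\wp'(\omega)=0$, and the Weierstrass equation shows that $y=1/g_0$ satisfies $y'^2=1-2\delta y^2+\epsilon y^4$ for some $\delta,\epsilon\in\mathbb C$. So $\varphi$ is a specialization of $\phi_{ell}$. This proves (2)⇒(3).

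**The radical.** Return to rational coefficients. The ideal $\ker(\phi_{ell}\times\phi_W)$ is radical and contains $J_n$. Conversely, let $z\notin\sqrt{J_n}$, and choose a prime ideal containing $J_n$ but not $z$. Its residue field is countable of characteristic zero, so it embeds in $\mathbb C$. This gives a multiplicative genus $\varphi$ with $\varphi(z)\ne0$. By (1)⇒(3), either $\phi_{ell}(z)\ne0$ or $\phi_W(z)\ne0$. Hence $\sqrt{J_n}=\ker(\phi_{ell}\times\phi_W)$. ∎
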